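# One maximal denominator: a short proof of the Matherne–Muller criterion for upper cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matherne and Muller gave four tests for a Noetherian ring $S$ between a cluster algebra and its upper cluster algebra $\mathcal U$ to equal $\mathcal U$. They deduced an algorithm that presents every finitely generated, totally coprime upper cluster algebra. We prove the criterion from the definitions in under a page, using an element of $\mathcal U\setminus S$ whose ideal of denominators is maximal. Termination of the algorithm follows in a few lines. We also show that the saturation in their test for upper bounds can be replaced by the colon by one explicit element.

## 1. Statements and background

Let $\mathcal A$ be a cluster algebra of geometric type over $\mathbb Z$, with frozen variables inverted, in an ambient field $K$. In a cluster $\mathbf y=(y_1,\dots,y_n)$ the first $m$ variables are mutable. Put $f_{\mathbf y}=y_1\cdots y_m$.

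For a nonempty set $\Sigma$ of clusters, let $L_\Sigma$ be the ring generated by the variables in these clusters and the inverses of the frozen variables. Put
$$U_\Sigma=\bigcap_{\mathbf y\in\Sigma}\mathbb Z[\mathbf y^{\pm1}].$$
The Laurent phenomenon [FZ, Theorem 3.1] says that $L_\Sigma\subseteq U_\Sigma$. Two choices of $\Sigma$ matter.

* If $\Sigma$ consists of all clusters, then $L_\Sigma=\mathcal A$, and $U_\Sigma$ is the upper cluster algebra $\mathcal U$. The $f_{\mathbf y}$ generate the *deep ideal* $\mathbb D$.
* If $\Sigma$ consists of a cluster $\mathbf x$ and its $m$ neighbours, then $L_\Sigma$ and $U_\Sigma$ are the lower and upper bounds $L_{\mathbf x}$ and $\mathcal U_{\mathbf x}$. The $f_{\mathbf y}$ generate the *lower deep ideal* $\mathbb D_{\mathbf x}$.

We use the conventions of [MM] and [E]. The saturation $(J:I^\infty)$ is the set of $a$ with $I\subseteq\sqrt{(J:a)}$. The inequality $\operatorname{codim}I\ge2$ means that no prime of height at most one contains $I$. A Noetherian domain $S$ is $S_2$ if, for every $b\neq 0$, each associated prime of $S/bS$ has height one. (This is the same as $\operatorname{depth}S_P\ge\min(2,\operatorname{ht}P)$ for all primes $P$: for $0\ne b\in P$, the ring $S_P$ has depth one exactly when $P$ is associated to $S/bS$.)

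**Theorem 1 (Matherne–Muller).** *Let $S$ be a Noetherian ring with $L_\Sigma\subseteq S\subseteq U:=U_\Sigma$. Let $I$ be the ideal of $S$ generated by the $f_{\mathbf y}$ for $\mathbf y\in\Sigma$, and let $f$ be any one of these generators. The following are equivalent.*

1. *$S=U$.*
2. *$S$ is normal and $\operatorname{codim}I\ge2$.*
3. *$S$ is $S_2$ and $\operatorname{codim}I\ge2$.*
4. *$\operatorname{Ext}^1_S(S/I,S)=0$.*
5. *$fS=(fS:I^\infty)$.*

*If (5) fails, then $f^{-1}(fS:I^\infty)$ contains an element of $U\setminus S$.*

The first choice of $\Sigma$ gives the main result of [MM], which is Lemma 1.2.1, restated as Lemma 4.4.1. All references to [MM] are to the 2013 arXiv version.

The second choice gives the variant in [MM, Lemma 4.4.2]. That lemma assumes $\mathcal A$ is *totally coprime*: in every seed, any two columns of the exchange matrix are linearly independent. Berenstein, Fomin and Zelevinsky proved that then $\mathcal U_{\mathbf x}=\mathcal U$ for every seed [BFZ, Corollary 1.7]. As in [MM], we quote this only to replace $\mathcal U_{\mathbf x}$ by $\mathcal U$ in the conclusions. It plays no part in Theorem 1.

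### Previous proofs

The proof in [MM, §§3–4] passes through seven preliminary propositions and lemmas about an auxiliary ring $\Gamma(R,I)$. It quotes both halves of Serre's normality criterion and a comparison of depth with codimension. It then uses an essential extension to treat Ext, and a computation with a discrete valuation to treat codimension.

I know of no other proof in print, but one can be assembled from general theory. The ring $U$ is the ideal transform of $S$ with respect to $I$, so $U/S\cong H^1_I(S)$. One then applies Serre's criterion and the descriptions of grade by local cohomology, by Ext and by local depths; see [BS, Chapters 2 and 6] and [E, Chapters 11 and 18]. On that route the work lies in the quoted theorems.

As [MM] note, criterion (2) is implicit in [BFZ], and a form of it appears in [FP, Proposition 3.6]. Computing such rings by iterated colon operations goes back to van den Essen [vdE] and Derksen–Kemper [DK].

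### What is new

The contribution is the proof in Section 2. If $S\neq U$, one extremal element refutes (3), (4) and (5) simultaneously. Two short arguments then close the cycle through (2). Beyond the definitions, the proof uses three elementary facts:

* Laurent polynomial rings over $\mathbb Z$ are normal.
* The radical of an ideal is the intersection of the primes containing it.
* If $Q$ is a nonzero finitely generated ideal of a domain $S$ and a fraction $u$ satisfies $uQ\subseteq Q$, then $u$ is integral over $S$ (the determinant trick).

It uses no valuations, depth theory or local cohomology. It does not quote Serre's criterion: the one direction needed is proved in Step 3.

The individual devices are classical. Maximal annihilators are prime [E, Chapter 3], and denominator ideals and the determinant trick appear in the usual proof of the algebraic Hartogs lemma [E, §11.2]. The description of $\operatorname{Hom}(I,S)$ by fractions and the cancellation in Step 3 are standard in multiplicative ideal theory.

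Proposition 3 simplifies the test itself and appears to be new. It is not needed for the results of [MM].

## 2. Proof of Theorem 1

The fraction field of $S$ is $K$. For $u\in K$, let
$$D(u)=\{s\in S: su\in S\}$$
be its ideal of denominators. It is nonzero, and it is proper exactly when $u\notin S$. Note that $D(a/b)=(bS:a)$. We first express the conditions in terms of these ideals.

**(a)** The inclusions $L_\Sigma\subseteq S\subseteq U$ give $S[1/f_{\mathbf y}]=\mathbb Z[\mathbf y^{\pm1}]$ for each $\mathbf y\in\Sigma$. So $u\in U$ exactly when $D(u)$ contains a power of each $f_{\mathbf y}$. That is,
$$u\in U\iff I\subseteq\sqrt{D(u)}.\tag{A}$$
Taking $u=a/f$ with $a\in S$ gives
$$(fS:I^\infty)=S\cap fU.\tag{B}$$
This proves the last sentence of the theorem.

**(b)** The primes of the form $D(a/b)=(bS:a)$ are, by definition, the associated primes of $S/bS$. So $S_2$ says that *every prime of the form $D(u)$ has height one.*

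**(c)** The module $\operatorname{Ext}^1_S(S/I,S)$ is the cokernel of the restriction map $\operatorname{Hom}_S(S,S)\to\operatorname{Hom}_S(I,S)$. Every $S$-linear map $\varphi\colon I\to S$ is multiplication by a unique $u\in K$, namely $\varphi(f)/f$, because $f\varphi(a)=a\varphi(f)$. So (4) says that *$I\subseteq D(u)$ implies $u\in S$.*

In particular, (1) implies (4) by (A), and (1) implies (5) by (B).

**Step 1: each of (3), (4), (5) implies (1).** Suppose $S\ne U$. Since $S$ is Noetherian, we can choose $u\in U\setminus S$ with $P=D(u)$ maximal among the denominator ideals of such elements.

If $b\in S\setminus P$, then $bu\in U\setminus S$ and $D(bu)\supseteq P$, so $D(bu)=P$. Thus $ab\in P$ forces $a\in P$, and $P$ is prime. By (A),
$$I\subseteq P=D(u).$$
Now (3) fails by (b), and (4) fails by (c). Finally, $fu$ lies in $S\cap fU$ but not in $fS$, so (5) fails by (B).

**Step 2: (1) implies (2).** The ring $S=U$ is normal, being an intersection of normal domains with fraction field $K$.

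Suppose a prime $P$ of height at most one contains $I$. The only prime of $S_P$ containing $f$ is $PS_P$, so $IS_P\subseteq\sqrt{fS_P}$. Since $I$ is finitely generated, clearing denominators gives $sI^N\subseteq fS$ for some $N$ and some $s\in S\setminus P$. By (A), $s/f\in U=S$. Hence $s\in fS\subseteq P$, a contradiction.

**Step 3: (2) implies (3).** We check (b). Let $P=D(u)$ be prime, and suppose there is a prime $Q$ with $0\ne Q\subsetneq P$. Choose $t\in P\setminus Q$. Then
$$uQ\subseteq S\qquad\text{and}\qquad t\,(uQ)=(tu)\,Q\subseteq Q.$$
Since $Q$ is prime, $uQ\subseteq Q$. So $u$ is integral over $S$, and $u\in S$ by normality. This contradicts $D(u)\neq S$. ∎

## 3. Termination of the algorithm

Let $S_0$ be any ring with $L_\Sigma\subseteq S_0\subseteq U$. The algorithm of [MM] forms the rings
$$S_{k+1}=S_k\big[\,f^{-1}(fS_k:I_k^\infty)\,\big],$$
where $I_k$ is the ideal of $S_k$ generated by the $f_{\mathbf y}$ for $\mathbf y\in\Sigma$.

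**Theorem 2** (cf. [MM, Proposition 5.2.1 and Corollary 5.2.2])**.** *We have $\bigcup_kS_k=U$. If $U$ is a finitely generated $S_0$-algebra, then $S_k=U$ for some $k$. In particular, if $\mathcal A$ is totally coprime and $\mathcal U$ is finitely generated, the algorithm started from $L_{\mathbf x}$ and $\mathbb D_{\mathbf x}$ reaches $\mathcal U$ in finitely many steps.*

*Proof.* Formulas (A) and (B) did not use the Noetherian hypothesis. By (B) and induction, $S_{k+1}=S_k[U\cap f^{-1}S_k]\subseteq U$.

Given $u\in U$, formula (A) gives $f^Nu\in S_0$ for some $N$. Then $f^{N-1}u\in S_1$, $f^{N-2}u\in S_2$, and so on, until $u\in S_N$. Thus the union is $U$, and any finite generating set lies in a single $S_k$. The last assertion is the case $U=\mathcal U_{\mathbf x}=\mathcal U$. ∎

Each step adjoins finitely many generators when $S_0$ is finitely generated, because each $S_k$ is then Noetherian.

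Generators give a presentation as in [MM]. Let $R=\mathbb Z[x_1,\dots,x_m,x_{m+1}^{\pm1},\dots,x_n^{\pm1}]$ and $f=f_{\mathbf x}$, and write the generators as $N_j/f^{e_j}$ with $N_j\in R$. Let $J\subseteq R[Y_1,\dots,Y_p]$ be generated by the $f^{e_j}Y_j-N_j$. Inverting $f$ in $R[Y_1,\dots,Y_p]/J$ eliminates the $Y_j$ and gives $\mathbb Z[\mathbf x^{\pm1}]$. So the ideal of relations is $(J:f^\infty)$.

## 4. One colon in place of the saturation

Fix a seed with cluster $\mathbf x$ and $m\ge1$, and let $x_i'$ be the mutation of $x_i$. Put
$$f=x_1\cdots x_m,\qquad f_i=x_1\cdots x_{i-1}\,x_i'\,x_{i+1}\cdots x_m,\qquad g=f_1+\dots+f_m.$$
Then $\mathbb D_{\mathbf x}=(f,f_1,\dots,f_m)$. The element $g$ is nonzero, since it is a Laurent polynomial with positive coefficients.

**Proposition 3.** *In $L_{\mathbf x}$ we have $\mathbb D_{\mathbf x}^2\subseteq(f,g)\subseteq\mathbb D_{\mathbf x}$. For every ring $S$ with $L_{\mathbf x}\subseteq S\subseteq\mathcal U_{\mathbf x}$, Noetherian or not, the following hold.*

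*(i) $\mathcal U_{\mathbf x}=S[1/f]\cap S[1/g]$.*

*(ii) The rings $T_0=S$ and $T_{k+1}=T_k[f^{-1}(fT_k:g)]$ have union $\mathcal U_{\mathbf x}$.*

*(iii) $S=\mathcal U_{\mathbf x}$ if and only if $(fS:g)=fS$.*

*Proof.* For $i\neq j$, the product $f_if_j$ has all of $x_1,\dots,x_m$ among its factors, so it is a multiple of $f$. Hence
$$f_i^2=f_ig-\sum_{j\ne i}f_if_j\in(f,g).$$
This proves the inclusions. Thus $S\mathbb D_{\mathbf x}$ and $(f,g)S$ have the same radical, and (A) becomes (i).

The set $f^{-1}(fT_k:g)$ consists of those $v\in K$ with $fv,gv\in T_k$. By (i) and induction, every $T_k$ lies in $\mathcal U_{\mathbf x}$. Conversely, if $u\in\mathcal U_{\mathbf x}$, then $(f,g)^Nu\subseteq T_0$ for some $N$, by (i). Induction gives $(f,g)^{N-k}u\subseteq T_k$ for $k\le N$, so $u\in T_N$. This proves (ii).

Finally, $(fS:g)=fS$ holds exactly when $T_1=T_0$, that is, when the sequence $(T_k)$ is constant. So (iii) follows from (ii). ∎

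For a totally coprime cluster algebra, therefore, a ring $S$ between $L_{\mathbf x}$ and $\mathcal U$ equals $\mathcal U$ exactly when multiplication by $g$ is injective on $S/fS$.

Recognizing a ring from two localizations and a regular sequence is a classical method; Fei and Xue [FX] recently used it for a particular invariant ring with a cluster structure. Cao, Keller and Qin [CKQ] write every full rank, primitive upper cluster algebra as an intersection of two Laurent rings. Proposition 3 gives an explicit pair $f,g$ for the upper bound of every seed, valid for every intermediate ring.

## References

[BFZ] A. Berenstein, S. Fomin, A. Zelevinsky, *Cluster algebras III: Upper bounds and double Bruhat cells*, Duke Math. J. 126 (2005), 1–52.

[BS] M. Brodmann, R. Sharp, *Local Cohomology*, Cambridge University Press, 1998.

[CKQ] P. Cao, B. Keller, F. Qin, *The valuation pairing on an upper cluster algebra*, arXiv:2204.09576.

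[DK] H. Derksen, G. Kemper, *Computing invariants of algebraic group actions in arbitrary characteristic*, arXiv:0704.2594.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[vdE] A. van den Essen, *An algorithm to compute the invariant ring of a $G_a$-action on an affine variety*, J. Symbolic Comput. 16 (1993), 551–555.

[FP] S. Fomin, P. Pylyavskyy, *Tensor diagrams and cluster algebras*, Adv. Math. 300 (2016), 717–787.

[FX] J. Fei, C. Xue, *A polyhedral formula for $n\times2\times2$ Kronecker coefficients via cluster algebras*, arXiv:2607.25201.

[FZ] S. Fomin, A. Zelevinsky, *Cluster algebras I: Foundations*, J. Amer. Math. Soc. 15 (2002), 497–529.

[MM] J. Matherne, G. Muller, *Computing upper cluster algebras*, Int. Math. Res. Not. IMRN (2015); arXiv:1307.0579.
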